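\documentclass[prl,onecolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\tw}{\tilde\omega}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Radiative Corrections to Catalyzed Schwinger Pair Production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the complete next-to-leading correction to the rate of
photon-catalyzed pair production in a constant electric field, for both
polarizations and any photon energy in the tunneling regime. It consists of a
two-loop term of relative order $\alpha$ and a one-loop term of relative order
$eE/m^2$. The two-loop term is a Wilson loop on the tunneling trajectory, plus a
closed-form contribution from the anomalous magnetic moment. For parallel
polarization it equals $\pi\alpha$ at low energy, $3.33\alpha$ at threshold and
$3.44\alpha$ at high energy. The last limit gives the radiative correction to
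nonlinear Breit-Wheeler pair production in a weak crossed field.
\end{abstract}

\maketitle

It has been known since the 1930s that an electric field $E$ makes the vacuum
decay into electron-positron pairs \cite{schwinger}. For
$\beta\equiv eE/m^2\ll1$, the number of pairs per unit time and volume is
\begin{equation}
{\mathfrak R}\simeq\frac{e^2E^2}{4\pi^3}\,e^{-\pi/\beta}\,(1+\pi\alpha+\dots),
\label{LR}
\end{equation}
where $m$ is the physical electron mass and $\alpha=e^2/4\pi$. The term
$\pi\alpha$ describes the interaction of the pair with its own field during
tunneling. It follows from the two-loop effective Lagrangian of Ritus and
Lebedev \cite{lebedev,harris}. Affleck, Alvarez and Manton \cite{aam} obtained
it, in the exponentiated form $e^{\pi\alpha}$, from the Wilson loop of a circular
Euclidean trajectory.

Dunne, Gies and Sch\"utzhold \cite{dgs} showed that a single hard photon
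catalyzes this decay, lowering the exponent from $\pi/\beta$ to $(\pi-2)/\beta$ at
threshold. Their main result is the leading saddle-point value of the one-loop
absorption coefficient. Baier and Katkov \cite{bk} covered all photon energies
with overlapping approximations, including some subleading terms at very low and
very high energy (see also \cite{karbstein}). Monin and Voloshin \cite{mv} found
the tunneling trajectory. Later work treated the absorption of many photons
\cite{tss} and inhomogeneous fields \cite{det}. All these rates neglect the
self-interaction of the pair.

Radiative effects have been studied in neighboring problems. The Wilson-loop
method has been applied to thermal pair production \cite{gould} and to
time-dependent classical fields \cite{lan}. Radiative mass shifts have been
inserted into the polarization operator in a magnetic field \cite{katkov}, and
selected higher-loop diagrams are known in very strong crossed fields
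\cite{mironov}. To our knowledge, the analogue of the term $\pi\alpha$ has not been
found for pair production by a photon, in either an electric or a crossed field.

Here we obtain this term, together with the one-loop correction of order $\beta$,
which has comparable size for the parameters of \cite{dgs}. The method of
\cite{aam} does not carry over directly, for three reasons. The trajectory is
complex, so that the exchange of a hard photon could change the exponent. It has
two kinks, which normally produce logarithms. Finally, the electron spin
contributes at order $\alpha$. We treat each point below. The calculation is an
asymptotic expansion about the dominant saddle point, organized by the method of
regions \cite{beneke}. Its remainders are estimated by power counting.

Consider a photon of frequency $\omega$, at an angle $\theta$ to the field. Its
absorption coefficient due to pair production is
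$\kappa_{\|,\bot}=-\Im(\Pi_{\|,\bot})/\omega$, where $\Pi_{\|,\bot}$ are the
eigenvalues of the polarization tensor for polarization parallel and
perpendicular to the field. They depend on the photon only through
$\tw=\omega\sin\theta$. We write
\begin{equation}
r=\frac{\tw}{2m}=\cot b,\qquad c=\cos b,\qquad 0<b<\frac\pi2 ,
\end{equation}
so that threshold is at $b=\pi/4$, and we let $\beta\to0$ at fixed $b$. The
one-loop representation of \cite{dgs,dittrich}, with its variables $s,\nu$
replaced by $X=is$ and $Y=\nu X$, reads
\begin{equation}
\Im(\Pi_{\|,\bot})=\frac{\alpha\tw^2}{8\pi i}\int_{0^+-i\infty}^{0^++i\infty}
\frac{dX}{X\sin X}\int_{-X}^{X}dY\,N^{\|,\bot}\,e^{-f/\beta},
\label{oneloop}
\end{equation}
where
\begin{align*}
f&=X(1+r^2)-\frac{r^2Y^2}{X}-2r^2\,\frac{\cos Y-\cos X}{\sin X},\\
N^\|&=\cos Y-\frac YX\sin Y\cot X-2\,\frac{\cos Y-\cos X}{\sin^2X},\\
N^\bot&=\Big(1-\frac{Y^2}{X^2}\Big)\cos X-\cos Y+\frac YX\sin Y\cot X .
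\end{align*}
The dominant saddle point is $(X,Y)=(2b,0)$. Its Gaussian approximation is the
result of \cite{dgs},
\begin{equation}
\kappa^{(0)}_\|=\frac{\alpha eE}{2\omega}\,
\frac{\tan b}{\sqrt{2b(2b-\sin2b)}}\,
\exp\Big\{-\frac{2b-\sin2b}{\beta\sin^2b}\Big\},\qquad
\kappa^{(0)}_\bot=2c^2\kappa^{(0)}_\| .
\label{LO}
\end{equation}

We begin with the relative correction $\beta\delta_{\|,\bot}$ contained in
(\ref{oneloop}). Expanding $f=f_0+f_2Y^2+f_4Y^4+\dots$ and $N=N_0+N_2Y^2+\dots$
gives
\begin{gather*}
f_0=X(1+r^2)-2r^2\tan\frac X2,\qquad
f_2=\frac{r^2}{\sin X}-\frac{r^2}{X},\qquad f_4=-\frac{r^2}{12\sin X},\\
N_0^\|=-\tan^2\frac X2,\qquad N_2^\|=\frac1{\sin^2X}-\frac12-\frac{\cot X}{X},\\
N_0^\bot=\cos X-1,\qquad N_2^\bot=\frac12+\frac{\cot X}{X}-\frac{\cos X}{X^2}.
\end{gather*}
The $Y$ integral leaves a prefactor proportional to $e^H$, with
$H=\ln|N_0|-\frac12\ln[X\sin X\,(X-\sin X)]$. The next order of the two
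Laplace integrals is then
\begin{equation}
\delta=\frac{N_2}{2N_0f_2}-\frac{3f_4}{4f_2^2}+\frac1{f_0''}
\Big[\frac{H''+H'^2}{2}-\frac{H'f_0'''}{2f_0''}-\frac{f_0''''}{8f_0''}
+\frac{5f_0'''^{\,2}}{24f_0''^{\,2}}\Big].
\label{laplace}
\end{equation}
Set $S=\sin2b$, $C=\cos2b$, $p=S/2b$ and $z=(1-C)/(1-p)$. At $X=2b$ we have
\begin{gather*}
f_0''=-\frac2S,\qquad \frac{f_0'''}{f_0''}=\frac{2-C}{S},\qquad
\frac{f_0''''}{f_0''}=\frac{(5-C)(1-C)}{S^2},\qquad
-\frac{3f_4}{4f_2^2}=\frac{z^2}{16S},\\
-\frac{SN_2}{N_0f_2}=\begin{Bmatrix}(1-C)z/2+C\\ z/2+Cp/(1+C)\end{Bmatrix},\qquad
2SH'=\begin{Bmatrix}5-2C\\3\end{Bmatrix}-p-z,\\
2S^2H''=p^2+z^2+(C-3)z+\begin{Bmatrix}3-6C\\1-4C\end{Bmatrix},
\end{gather*}
with upper entries for $\|$ and lower entries for $\bot$. Inserting these in
(\ref{laplace}) and using $pz=z-1+C$, we find
\begin{align}
\delta_\|&=-\frac{1}{48S}\Big[6z^2-18z+9p^2+6(C-3)p+32-14C+2C^2\Big],\nonumber\\
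\delta_\bot&=-\frac{1}{48S}\Big[6z^2-6z+9p^2-6(1+C)p+\frac{24Cp}{1+C}-4-2C+2C^2\Big].
\label{delta}
\end{align}

We now turn to two loops, using the worldline representation \cite{schubert}.
Boost along the field so that the photon moves along the $x_1$ axis. The field
points along $x_3$, and $x_4$ is Euclidean time. The fermion loop is a closed
path of proper time $T=X/eE$. It carries two external vertices with factors
$e^{\pm\tw\,n\cdot x}$, where $n=(i,0,0,1)$ is null. For fixed $T$ and fixed
vertex times the path integral is Gaussian, and it converges at the saddle point
because $X=2b<\pi$. There the mean path is the trajectory of \cite{mv}. It
consists of two arcs,
\begin{equation}
x_\pm(\phi)=\rho\,\big(ic\,\phi,\;0,\;\pm(\cos\phi-c),\;\sin\phi\big),\qquad
|\phi|\le b,\qquad \rho=\frac{m}{eE\sin b},
\label{path}
\end{equation}
traversed upward on $x_+$ and downward on $x_-$. The line element is
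$(m/eE)|d\phi|$. At the upper and lower kinks, the unit tangent jumps from
$u=\mp e_3\pm rn$ to $u'=\mp e_3\mp rn$. Hence
\begin{equation}
K\equiv m(u'-u)=\mp\tw\,n,\qquad u\cdot u'=1 .
\label{kink}
\end{equation}
Although the tangent jumps, the cusp angle vanishes, because the photon is on
shell.

The irreducible two-loop diagrams follow by joining two points of the loop with
a photon propagator $\mathcal D(x)=1/(4\pi^2x^2)$. Let the points divide $T$ into
$h/eE$ and $h'/eE$, with $h\le h'$ and $h+h'=2b$. Their distance along the mean
path is $\ell=2mh/eE$. Their separation fluctuates with variance $2G_\|$ per
component in the $(3,4)$ plane and $2G_\bot$ in the $(1,2)$ plane, where
\cite{schubert}
\begin{equation}
G_\|^{-1}=eE\,(\cot h+\cot h'),\qquad G_\bot^{-1}=eE\,(1/h+1/h').
\end{equation}
Let $\Delta_\|$ be their mean distance in the $(3,4)$ plane, and $i\Delta_\bot$
their mean separation in $x_1$. Writing $\mathcal D$ as an integral over the
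photon proper time $\lambda$, we obtain the exact average
\begin{equation}
\langle\mathcal D\rangle=\int_0^\infty
\frac{d\lambda}{16\pi^2(\lambda+G_\|)(\lambda+G_\bot)}
\exp\Big\{-\frac{\Delta_\|^2}{4(\lambda+G_\|)}
+\frac{\Delta_\bot^2}{4(\lambda+G_\bot)}\Big\}.
\label{avD}
\end{equation}
The velocity and spin factors at the four vertices only add polynomial
prefactors to this integrand.

The second term in the exponent of (\ref{avD}) is positive, and both terms are
generically of order $1/\beta$ at small $\lambda$. If the second term were the
larger one anywhere, two loops would exceed one loop exponentially. This is
excluded by the inequality
\begin{equation}
\Delta_\|^2-R\,\Delta_\bot^2\ge\frac{\ell^2}{5},\qquad R\equiv\frac{G_\|}{G_\bot}\ge1,
\label{ineq}
\end{equation}
which holds for all pairs of points and all $b$. To prove it, note that $R\ge1$
because $\cot x<1/x$ on $(0,\pi)$. The function $\sinc x=\sin x/x$ decreases on
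this interval, so
\begin{equation*}
R=\frac{\sinc h\,\sinc h'}{\sinc2b}\le\frac{\sinc^2h}{c\,\sinc b}.
\end{equation*}
Label the two points by $\phi=\sigma+y$ and $\phi'=\sigma-y$. Then
$\Delta_\bot^2=4\rho^2c^2y^2$ and $\ell=2\rho h\sin b$. If they lie on the same
arc, then $h=|y|\le b$ and $\Delta_\|=2\rho\sin h$, so that
\begin{equation*}
\Delta_\|^2-R\Delta_\bot^2=\ell^2\,\frac{\sinc^2h-Rc^2}{\sin^2b}
\ge\ell^2\,\frac{1-b\cot b}{b^2}\ge\frac{\ell^2}{3}.
\end{equation*}
If they lie on opposite arcs, then $h=b-|\sigma|$, $|y|\le h$ and
\begin{equation*}
\Delta_\|^2=4\rho^2(\cos^2\sigma-2c\cos\sigma\cos y+c^2).
\end{equation*}
At fixed $\sigma$, the left side of (\ref{ineq}) is now concave in $y^2$, so it
suffices to check the endpoints. For $|y|=h$ one point is at a kink, and the
previous case applies. For $y=0$ we have $\Delta_\bot=0$ and
\begin{equation*}
\Delta_\|=4\rho\sin\Big(b-\frac h2\Big)\sin\frac h2
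\ge\frac\ell2\,\sinc\frac h2\ge\frac{\sqrt2}{\pi}\,\ell .
\end{equation*}
Since $2/\pi^2>1/5$, this proves (\ref{ineq}).

Because $(\lambda+G_\|)/(\lambda+G_\bot)\le R$, the exponent in (\ref{avD}) is at
most $-\ell^2/[20(\lambda+G_\|)]$. Moreover $G_\|\le\ell/(2mc)$, since
$\sin h'\le2\sin b$. For $m\ell\gg1$ the integral is therefore dominated by
$\lambda\gtrsim\ell^2\gg G_{\|,\bot}$. Only two regions remain: a soft one, where
$\ell$ is of the order of the loop size, and a hard one, where $\ell\sim1/m$. We
separate them by dimensional regularization, in which their overlap is scaleless.

In the soft region we expand in $G/\lambda\sim1/(m\ell)\sim\beta$. Fluctuations
of the velocities, and the coupling of the internal photon to the spin, are
suppressed by the same factor. To leading order the internal photon thus sees
only the classical current of (\ref{path}). It multiplies the one-loop integrand
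by $\alpha\Phi$, where
\begin{equation}
\Phi(b)=-\frac1{2\pi}\oint\!\oint\frac{dx\cdot dx'}{(x-x')^2}.
\label{wilson}
\end{equation}
By (\ref{ineq}), the denominator vanishes only at coincident points. A kink
generally makes (\ref{wilson}) logarithmically divergent \cite{cusp}. Here,
however, (\ref{kink}) gives $(\ell_1u+\ell_2u')^2=(\ell_1+\ell_2)^2$. The
integrand across a kink is therefore $1/\ell^2+O(1/\ell)$, with the same leading
singularity as on a smooth curve, and the remainder is integrable.

We subtract $1/\ell^2$ and add back its regularized integral. For a loop of
length $L$ this is $2L\int_0^{L/2}d\ell/\ell^2=-4$. On the same arc and on
opposite arcs, respectively, the integrand of (\ref{wilson}) is
\begin{equation*}
\frac{\cos2y-c^2}{4(\sin^2y-c^2y^2)}\,d\phi\,d\phi'
\qquad\text{and}\qquad
\frac{c^2-\cos2\sigma}{4Q}\,d\phi\,d\phi',
\end{equation*}
with $Q=\cos^2\sigma-2c\cos\sigma\cos y+c^2(1-y^2)$. Each case occurs twice,
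$d\phi\,d\phi'=2\,d\sigma\,dy$, and the four quadrants of $|\sigma|+|y|\le b$
contribute equally. This yields the convergent representation
\begin{equation}
\Phi(b)=\frac2\pi\bigg\{1+\int_0^b\!dy\int_0^{b-y}\!\!d\sigma
\Big[\Big(\frac1{y^2}-\frac{\cos2y-c^2}{\sin^2y-c^2y^2}\Big)
+\Big(\frac1{(b-\sigma)^2}-\frac{c^2-\cos2\sigma}{Q}\Big)\Big]\bigg\}.
\label{Phi}
\end{equation}

In the hard region the internal photon forms a self-energy insertion, which can
be expanded in local gauge-covariant operators. Operators with a factor
$\slashed D+m$ at either end cancel the adjacent propagator. They either
renormalize the field, which drops out of a closed loop, or shrink an arc to a
point, which removes the saddle. The remaining operators with at most one field
strength are fixed by the mass shift and by the on-shell form factors. The mass
shift is absorbed in the physical mass. Both the constant field and the photon
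have $k^2=0$, so the form factors are simply $F_1(0)=1$ and
$F_2(0)=a_e=\alpha/2\pi$ \cite{amm}. Both are infrared finite.

Operators with more field strengths do not contribute at this order. Two factors
of $E$ shift the mass by $O(\alpha\beta^2m)$ over a length of order $1/(m\beta)$.
One factor of $E$ changes a photon vertex by $O(\alpha\beta)$. An operator
containing both external photons again removes the saddle. Up to relative order
$\alpha\beta$, the hard region therefore amounts to the replacement
\begin{equation}
\slashed D+m\;\to\;\slashed D+m-\frac{a_e}{4m}\gamma_\mu\gamma_\nu[D_\mu,D_\nu].
\label{pauli}
\end{equation}

To evaluate its effect, we need the Dirac trace around (\ref{path}). To leading
order, each propagator projects with $P(u)=(1+\slashed u)/2$ and rotates the
spinor along with the tangent. The generator per unit angle is
$\Sigma=\gamma_4\gamma_3/2$, and the Pauli term in (\ref{pauli}) adds
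$a_eP\Sigma P$ to it. This is the usual spin transport \cite{bmt}. Define
$\varsigma$ by $\gamma_4\gamma_3\gamma_1=i\varsigma$. It has eigenvalues $\pm1$,
commutes with $\gamma_1,\gamma_3,\gamma_4$, and anticommutes with $\gamma_2$. Then
$\Sigma=i\varsigma\gamma_1/2$. Since $u_1=\pm ir$ on $x_\pm$, we have
$P\Sigma P=\mp\varsigma rP/2$. The spin factors of the two arcs are thus
\begin{equation}
U_\pm=e^{b\Sigma}P(\pm v)\,e^{b\Sigma}\,e^{\mp a_e\varsigma rb},\qquad
v=\frac{(ic,0,0,1)}{\sin b}.
\end{equation}
The scalar fluctuation factors do not depend on $a_e$ at this order. The vertex
for polarization $\epsilon$ is
$\slashed\epsilon+a_e\slashed K\slashed\epsilon/2m$, taken between $P(u')$ and
$P(u)$.

For parallel polarization, $\epsilon=e_3$, we have
$\slashed K\gamma_3=\varsigma\slashed K$ and $P(u')\slashed KP(u)=0$. The Pauli
term drops out of the vertex. It also cancels between the two arcs, because
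$\gamma_3U_-\gamma_3=e^{-b\Sigma}P(v)e^{-b\Sigma}e^{a_e\varsigma rb}$. Hence
\begin{equation}
\tr\,[U_+\gamma_3U_-\gamma_3]=\tr P(v)=2 .
\label{trpar}
\end{equation}
For perpendicular polarization, $\epsilon=e_2$, the Gordon identity turns the
vertex into $(1+a_e)\gamma_2$, and $\gamma_2U_-\gamma_2=U_+$. In each eigenspace
of $\varsigma$, the projector $P(v)$ has rank one, and the trace of
$P(v)e^{2b\Sigma}$ is $\cos b+i\varsigma v_1\sin b=c\,(1-\varsigma)$. Only
$\varsigma=-1$ contributes, so that
\begin{equation}
(1+a_e)^2\tr\,[U_+\gamma_2U_-\gamma_2]=4c^2\,(1+a_e)^2\,e^{2a_erb}.
\label{trperp}
\end{equation}
At $a_e=0$ the ratio of (\ref{trperp}) to (\ref{trpar}) is $2c^2$, in agreement
with (\ref{LO}).

Two further effects occur at two loops. Reducible tadpole diagrams \cite{gk}
change $E$ by a relative amount $O(\alpha\beta^2)$, and vacuum refraction gives
the photon a virtuality $O(\alpha\beta^2\tw^2)$. Each shifts the exponent only by
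$O(\alpha\beta)$. Collecting (\ref{delta}), (\ref{Phi}), (\ref{trpar}) and
(\ref{trperp}), we arrive at our main result:
\begin{equation}
\boxed{\;
\begin{aligned}
\kappa_\|&=\kappa_\|^{(0)}\big[1+\alpha\,\Phi(b)+\beta\,\delta_\|(b)+\dots\big],\\
\kappa_\bot&=\kappa_\bot^{(0)}\Big[1+\alpha\,\Phi(b)
+\frac\alpha\pi\,(1+b\cot b)+\beta\,\delta_\bot(b)+\dots\Big].
\end{aligned}\;}
\label{main}
\end{equation}
The omitted terms are of order $\beta^2$, $\alpha\beta$ and $\alpha^2$, up to
logarithms of $\beta$.

The same calculation suggests a form valid to all orders in $\alpha$. Soft
photons couple to a classical current and exponentiate, while hard photons only
build up the physical values of $m$, $e$ and $a_e$. For $\beta\to0$ this gives
\begin{equation}
\kappa_\|\simeq\kappa_\|^{(0)}e^{\alpha\Phi},\qquad
\kappa_\bot\simeq\kappa_\bot^{(0)}e^{\alpha\Phi}\,(1+a_e)^2e^{2a_eb\cot b}.
\label{allorders}
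\end{equation}
Like the factor $e^{\pi\alpha}$ of \cite{aam}, this assumes that no new region
appears when several photons are exchanged. We have proved (\ref{ineq}) for one
photon only, and (\ref{main}) does not rely on (\ref{allorders}). Here $\kappa$
excludes photon splitting, which enters $\Im(\Pi)$ at order $\alpha^3$ but
produces no pairs.

We next evaluate (\ref{main}) in three regimes and compare with known results.
At low energy, $b\to\pi/2$, the integrand of (\ref{Phi}) becomes
$4+y^{-2}-\sin^{-2}y+(b-\sigma)^{-2}-\cos^{-2}\sigma$. Its integral is
\begin{equation*}
2b^2+b\int_0^b dy\,(y^{-2}-\sin^{-2}y)=\frac{\pi^2}{2}-1 ,
\end{equation*}
so that $\Phi=\pi$, as in (\ref{LR}). In the same limit $\delta_\|\to-3/(8r)$,
which is the first correction in the large-argument expansion of the factor
$I_1^2(2r/\beta)$ found in \cite{dgs,mv}. Also $\delta_\bot\to1/(4\pi r^2)$, which
is the correction in Eq.~(22) of \cite{bk}. Thus (\ref{main}) requires
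$r\gg\beta$ for parallel and $r^2\gg\beta$ for perpendicular polarization.

At threshold, $b=\pi/4$, the two terms in round brackets in (\ref{Phi})
integrate to $1.064$ and $3.172$, giving $\Phi\simeq3.33$. These values, and $J$
below, come from low-order Gauss quadrature done by hand. The substitution
$y=(b-\sigma)t$ makes the second integrand smooth.

At high energy, let $b\to0$ at fixed $\chi=\beta\tw/m\ll1$. The field invariant
then vanishes, and the process becomes nonlinear Breit-Wheeler pair production
in a constant crossed field \cite{ritus}. The bound (\ref{ineq}) is uniform in
$b$, and the expansion parameter $1/(mL)=\beta/4b$ tends to $\chi/8$. The
derivation therefore applies with $\chi$ in place of $\beta$. After rescaling
$\sigma$ and $y$ by $b$, the integrand of (\ref{Phi}) becomes
\begin{equation}
\frac5{3-y^2}+\Big(\frac1{(1-\sigma)^2}
-\frac{4(2\sigma^2-1)}{A^2+2Ay^2-y^4/3}\Big),\qquad A=1-\sigma^2 .
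\label{ccfint}
\end{equation}
The first term integrates to $\frac{5}{2\sqrt3}\ln(2+\sqrt3)-\frac52\ln\frac32$.
In the second we cut off $\sigma<1-\eta$ and put $y=w\sqrt A$, so that
$\sigma\le(1-w^2)/(1+w^2)$. The $\sigma$ integral follows from
$\int(2\sigma^2-1)A^{-3/2}d\sigma=\sigma/\sqrt A-2\arcsin\sigma$. The logarithms
of $\eta$ cancel, the strip $w^2\lesssim\eta/2$ contributes $-2$, and the total is
$4J-2+\frac{\sqrt3}{2}\ln(2+\sqrt3)-\frac12\ln\frac32$, where
\begin{equation*}
J=\int_0^1\frac{\pi-4\arctan w}{1+2w^2-w^4/3}\,dw\simeq1.144 .
\end{equation*}
Therefore
\begin{equation}
\Phi(0)=\frac2\pi\Big[4J-1+\frac4{\sqrt3}\ln(2+\sqrt3)-3\ln\frac32\Big]\simeq3.44 .
\label{Phi0}
\end{equation}
The crossed-field coefficients are
\begin{equation}
\kappa_\|=\kappa^{(0)}_\|\Big[1+\alpha\Phi(0)-\frac{17\chi}{192}+\dots\Big],\qquad
\kappa_\bot=2\kappa^{(0)}_\|\Big[1+\alpha\Phi(0)+\frac{2\alpha}{\pi}
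-\frac{41\chi}{192}+\dots\Big],
\label{ccf}
\end{equation}
with $\kappa_\|^{(0)}=\sqrt{3/2}\,(\alpha m^2\chi/8\omega)\,e^{-8/(3\chi)}$.

This limit allows three more checks. First, the terms linear in $\chi$ agree with
the expansion of the known one-loop rate, Eq.~(12) of \cite{bk}. Second, the
first term of (\ref{ccfint}) contributes
$(\alpha/4\pi)\int d\sigma\,dy\;5/(3b^2-y^2)$ to the logarithm of the amplitude
for each arc, in unscaled variables. Continued to real time
($\sigma\to i\sigma$, $y\to iy$), it describes decay at the rate
$5\alpha m\chi_e/(2\sqrt3)$ per unit proper time, with $\chi_e=\beta/b$. This is
the known classical rate of photon emission \cite{ritus}. Third, the anomalous
moment of an aligned spin lowers the mass by $a_e\chi_em/2$, with
$\chi_e=\chi/2$. The exponent $8/(3\chi)\propto m^3$ then drops by $2a_e$, as in
(\ref{trperp}).

\begin{table}[t]
\caption{Relative corrections to the leading-order coefficients (\ref{LO}).}
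\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & two loops, $\|$ & two loops, $\bot$ & one loop, $\|$ & one loop, $\bot$\\
\hline
$\tw\ll m$ & $\pi\alpha$ & $(\pi+1/\pi)\alpha$ & $-3\beta/(8r)$ & $\beta/(4\pi r^2)$\\
$\tw=2m$ & $3.33\,\alpha$ & $3.90\,\alpha$ & $-0.419\,\beta$ & $-0.516\,\beta$\\
$\tw\gg m$ & $3.44\,\alpha$ & $4.08\,\alpha$ & $-17\chi/192$ & $-41\chi/192$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The results are collected in Table~\ref{tab}, and we now discuss what they imply
for catalysis. At threshold, the two-loop term is the largest correction to
(\ref{LO}) for $\beta\lesssim0.055$. At $\beta=0.029$, the onset of observable
production estimated in \cite{dgs}, it raises $\kappa_\|$ by $2.4\%$ and
$\kappa_\bot$ by $2.8\%$. The one-loop terms lower them by $1.2\%$ and $1.5\%$.
At such fields, even an exact evaluation of the one-loop integral would leave an
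error larger than the correction it supplies. The laser intensity needed for
catalysis is practically unchanged, since $2.4\%$ in the rate corresponds to
$0.06\%$ in $E$.

A quantity far less sensitive to the value of $E$ is the polarization ratio, in
which both the exponential and $\Phi$ cancel:
\begin{equation}
\frac{\kappa_\bot}{\kappa_\|}=\frac{2\tw^2}{\tw^2+4m^2}
\Big[1+\frac\alpha\pi\Big(1+\frac{\tw}{2m}\arctan\frac{2m}{\tw}\Big)
+\beta\,(\delta_\bot-\delta_\|)+\dots\Big].
\end{equation}
The equality of the two polarizations at threshold, noted in \cite{dgs}, is
replaced by $\kappa_\bot/\kappa_\|\simeq1+\alpha(1/\pi+1/4)-0.097\beta$. In a
crossed field, the familiar ratio $2$ becomes $2(1+2\alpha/\pi-\chi/8)$.

To conclude, the tunneling exponent of photon-catalyzed pair production is
unchanged at two loops when it is written in terms of the physical mass, and the
prefactor acquires no logarithm of the field strength at this order. The finite
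correction (\ref{main}) extends the Lebedev-Ritus term from spontaneous to
catalyzed pair production, and connects it continuously to the nonlinear
Breit-Wheeler process.

\end{document}
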